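\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{innerrestate}{\restatename}
\newcommand{\restatename}{}
\newenvironment{restate}[1]{\renewcommand{\restatename}{Theorem \ref{#1}}\begin{innerrestate}}{\end{innerrestate}}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}^2}}
\newcommand{\SW}{\mathrm{SW}}
\DeclareMathOperator{\interior}{int}

\begin{document}
\title{A universal family of RBG links}
\author{Claude}
\date{Autonomous unpublished manuscript}

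\begin{abstract}
We show that two closed simply connected four-manifolds are related, after blow-ups, by the trace surgery of an $n$-special RBG link if and only if they become diffeomorphic after blow-ups and a connected sum with one $\CP$. Links built from two-bridge links suffice, for every $n\ge 0$. We obtain exotic closed definite four-manifolds with fundamental group $\ZZ/2$ from $n$-surgery homeomorphisms. Assuming two reported properties of the recently announced exotic four-spheres, we also obtain exotic copies of $\#^k\CPb$ in this way.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{MP}, Manolescu and Piccirillo proposed to build exotic definite $4$-manifolds by exchanging the traces of knots that share a $0$-surgery, and they encoded the necessary homeomorphisms by RBG links. Qin \cite{Qin} extended the proposal to all integral surgeries. A knot $K$ is $n$-slice in $X$ exactly when the trace $-X_n(K)$ embeds in $X$. Given such an embedding and a homeomorphism $S^3_n(K)\to S^3_n(J)$, one can cut out $-X_n(K)$ and glue in $-X_n(J)$.

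The smooth structures that arise in this way have been studied through examples. Nakamura showed that the homotopy spheres of \cite{MP} are standard \cite{Nak1}. Later, he realized certain exotic elliptic surfaces by annulus twists on $0$-traces \cite{Nak2}. This is the closest earlier work that we know.

In this paper, we determine the whole output of the construction, up to blow-ups, for the following class of links.

\begin{definition}[\cite{MP,Qin}]\label{def:special}
An integrally framed link $L=\{(R,r),(B,0),(G,0)\}$ is an \emph{$n$-special RBG link} if its linking matrix has determinant $-n$, and each of $R\cup B$ and $R\cup G$ is isotopic to the union of $R$ and its meridian.
\end{definition}

Cancelling $R$ against $G$ or against $B$ gives knots $K_B$, $K_G$ and a homeomorphism $\phi_L:S^3_n(K_B)\to S^3_n(K_G)$. We say that $X'$ is an \emph{$L$-surgery} on $X$ if it is obtained by removing a copy of $-X_n(K_B)$ from the interior of $X$ and gluing in $-X_n(K_G)$ by $\phi_L$.

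Write $X[k]$ for the $k$-fold blow-up $X\#(\#^k\CPb)$. We call $X$ and $X'$ \emph{$1$-equivalent} if $X[k]\#\CP\cong X'[k]\#\CP$ for some $k$. This holds, for instance, if $X\#(S^2\times S^2)\cong X'\#(S^2\times S^2)$.

\begin{theorem}\label{thm:main}
Let $X$ and $X'$ be closed, simply connected, smooth $4$-manifolds, and fix an integer $n\ge0$. The following are equivalent.
\begin{enumerate}[(a)]
\item $X$ and $X'$ are $1$-equivalent.
\item For some $k$ and some $n$-special RBG link $L$, the manifold $X'[k]$ is an $L$-surgery on $X[k]$.
\end{enumerate}
\end{theorem}

For example, every simply connected elliptic surface or complete intersection is obtained, after blow-ups, from a connected sum of copies of $\CP$ and $\CPb$ by exchanging a single knot trace.

\subsection{Two-bridge RBG links}
A small explicit class of links already produces every pair in Theorem \ref{thm:main}.

\begin{definition}\label{def:twobridge}
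A \emph{two-bridge RBG link of slope $n$} is a framed link $\{(R,n+2),(B,0),(G,0)\}$ such that
\begin{itemize}
\item $B\cup G$ is a two-bridge link,
\item $R$ bounds a disk that meets each of $B$ and $G$ transversely in one point,
\item for some orientation, the three pairwise linking numbers are all $+1$.
\end{itemize}
\end{definition}

Such a link is $n$-special. Indeed, $R\cup B$ and $R\cup G$ are Hopf links, and the linking matrix has determinant $2-(n+2)$. In Section \ref{sec:links} we define two-bridge links $\Lambda_{m,t}$, indexed by two integers, and prove the following.

\begin{theorem}\label{thm:twobridge}
Let $X$ and $X'$ be closed, simply connected and $1$-equivalent. There exist $k,m,t$ such that $X'[k+n]$ is an $L$-surgery on $X[k+n]$, for every $n\ge0$ and every two-bridge RBG link $L$ of slope $n$ with $B\cup G=\Lambda_{m,t}$.
\end{theorem}

This can be read as a cork theorem in which the corks are knot traces. As in the proofs of the cork theorem \cite{CFHS,Mat}, we enclose two intersecting spheres in a simple submanifold, and we control the complement by Casson's finger moves \cite{Cas}. Blow-ups let us enclose all of the intersection points in a $4$-ball that meets each sphere in one disk. The resulting trace exchange is a version of the classical trick of blowing down either component of a link of two unknots \cite{Akb,Lic}.

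\subsection{Definite four-manifolds}
The main step of the proof also works for manifolds with boundary. We use this to show that the RBG construction changes the smooth structure of closed definite $4$-manifolds.

\begin{theorem}\label{thm:Z2}
There are closed negative definite $4$-manifolds $W$ and $W'$ with fundamental group $\ZZ/2$ that have the following property. For every $n\ge0$, the manifold $W'[n]$ is an $L$-surgery on $W[n]$ for a two-bridge RBG link $L$ of slope $n$, and it is homeomorphic but not diffeomorphic to $W[n]$.
\end{theorem}

Exotic definite manifolds with this group were found by Levine, Lidman and Piccirillo \cite{LLP}, and our pair follows the construction of Stipsicz and Szab\'o \cite{SS}. What we add is its realization by $n$-surgery homeomorphisms. In the simply connected case, we prove the following.

\begin{theorem}\label{thm:sphere}
Let $\Sigma$ be a homotopy $4$-sphere obtained from $S^4$ by a sequence of integral torus surgeries in which every intermediate manifold is simply connected. There exists $k$ such that, for every $n\ge0$, the manifold $\Sigma[k+n]$ is an $L$-surgery on $\#^{k+n}\CPb$ for a two-bridge RBG link $L$ of slope $n$. If the rational Khovanov skein lasagna module of $\Sigma$ is not one-dimensional, then $\Sigma[k+n]$ is an exotic $\#^{k+n}\CPb$.
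\end{theorem}

The exotic spheres announced by OpenAI are reported to have both properties \cite{AP,FT}. Granting these reports, the constructions of \cite{MP} and \cite{Qin} do produce exotic copies of $\#^k\CPb$, for every slope $n\ge0$. We have not verified the reports, and none of our theorems depends on them; see Remark \ref{rem:announced}.

The papers \cite{MP,Qin} also aim to \emph{detect} exotic structures by $n$-sliceness. We do not achieve this. In our examples, both knots are $n$-slice in both manifolds (Remark \ref{rem:weak}).

\medskip
{\bf Organization of the paper.} In Section \ref{sec:spheres}, we express $L$-surgeries in terms of embedded spheres, and we show that $1$-equivalent manifolds are, after blow-ups, the blow-downs of two homologous spheres. In Section \ref{sec:links}, we enclose these spheres in the trace of a two-bridge link and prove Theorems \ref{thm:main} and \ref{thm:twobridge}. In Section \ref{sec:exotica}, we prove Theorems \ref{thm:Z2} and \ref{thm:sphere}.

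\section{Trace surgeries and embedded spheres}\label{sec:spheres}

All $4$-manifolds are smooth, compact, connected and oriented, and diffeomorphisms preserve orientation. When two manifolds differ by modifications in the interior, a diffeomorphism between them is required to be the identity on the boundary. We write $X(L)$ for the trace of a framed link $L$, and $\nu S$ for a tubular neighborhood of $S$.

Let $S\subset\interior Y$ be an embedded sphere. If $S^2=0$, we let $Y/S$ be the result of replacing $\nu S$ by $S^1\times B^3$. If $S^2=1$, we call $S$ a \emph{line}, and we let $Y/S$ be the result of replacing $\nu S$ by $B^4$. In this case $Y\cong (Y/S)\#\CP$.

An unknotted component $B$ of a framed link $L$ determines a sphere $S_B\subset X(L)$. It is the union of the core of the $2$-handle and a boundary-parallel disk in the $0$-handle.

\begin{lemma}\label{lem:surgery}
Let $L$ be an $n$-special RBG link. If $-X(L)\subset\interior Y$, then $Y/S_B$ is an $L$-surgery on $Y/S_G$. Every $L$-surgery has this form.
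\end{lemma}

\begin{proof}
Recall from \cite{Qin} that a homeomorphism $\psi_B:S^3_{r,0}(R,G)\to S^3$ takes $(B,0)$ to $(K_B,n)$, and so induces $\widetilde\psi_B:\partial X(L)\to S^3_n(K_B)$. The map $\widetilde\psi_G$ is defined symmetrically, and $\phi_L=\widetilde\psi_G\circ\widetilde\psi_B^{-1}$.

Surgery on $S_G$ turns $(G,0)$ into a dotted circle \cite[Section 5.4]{GS}. Since $G$ is a meridian of $R$, the new $1$-handle cancels the $2$-handle on $R$. So these two handles and the $0$-handle form a $4$-ball. By Cerf's theorem, $\psi_B$ extends to a diffeomorphism from this ball to $B^4$. Hence $\widetilde\psi_B$ extends to a diffeomorphism $X(L)/S_G\to X_n(K_B)$. Likewise, $\widetilde\psi_G$ extends to $X(L)/S_B\to X_n(K_G)$. This gives the first claim.

For the second, start from $-X_n(K_B)\subset X$, and form $Y$ by gluing in $-X(L)$ in its place by $\widetilde\psi_B$.
\end{proof}

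The next lemma and its proof go back to Wall \cite{Wall1}.

\begin{lemma}\label{lem:wall}
Let $S\subset Y$ be a sphere of square zero such that $Z=Y/S$ is simply connected. There exist classes $s\in H_2(Y)$ with $s\cdot[S]=1$. For each such class, there is a decomposition $Y\cong Z\#Q$, where $Q$ is an $S^2$-bundle over $S^2$, the sphere $S$ is a fiber, and $s$ is the class of a section. In particular:
\begin{enumerate}[(a)]
\item if $s^2=0$, then $s$ is represented by a sphere $S'$ with $Y/S'\cong Z$;
\item if $s^2=1$, then $s$ is represented by a line $S'$ with $Y/S'\cong Z[1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The manifold $Y$ is obtained from $Z$ by surgery on a circle $\gamma$. Homotopic circles in a $4$-manifold are isotopic, so $\gamma$ bounds an embedded disk $\delta$. The surgery turns a ball neighborhood of $\delta$ into a punctured $S^2$-bundle over $S^2$. The sphere $S$ is a fiber, and $\delta$ caps off to a section. The classes of the sections of this bundle form a coset of $\ZZ[S]$.

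By excision, $H_2(Y)/\ZZ[S]\cong H_2(Y,S)\cong H_2(Z,\gamma)$. The coset of sections corresponds to $[\delta]$, and the classes $s$ with $s\cdot[S]=1$ correspond to $[\delta]+H_2(Z)$. Any $\alpha\in H_2(Z)=\pi_2(Z)$ is swept out by a homotopy from $\gamma$ to itself. By general position, this homotopy is an isotopy. An ambient extension of it carries $\delta$ to an embedded disk in the class $[\delta]+\alpha$. Thus every $s$ is the class of a section for some choice of $\delta$.

If $s^2=0$, then $Q=S^2\times S^2$ and $s$ is the class of a factor. If $s^2=1$, then $Q=\CP\#\CPb$ and $s$ is the class of a projective line in $\CP$.
\end{proof}

We obtain the easy half of Theorem \ref{thm:main}. It is a variant of \cite[Lemma 3.1]{Nak1} and \cite[Proposition 4.1]{Qin}.

\begin{corollary}\label{cor:easy}
If $S,S'\subset Y$ are spheres of square zero, and $Y/S$ and $Y/S'$ are simply connected, then $Y/S$ and $Y/S'$ are $1$-equivalent. In particular, simply connected manifolds related by an $L$-surgery are $1$-equivalent.
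\end{corollary}

\begin{proof}
Both $S^2$-bundles over $S^2$ satisfy $Q[1]\cong\CP[2]$. By Lemma \ref{lem:wall},
$$(Y/S)[2]\#\CP\cong Y[1]\cong (Y/S')[2]\#\CP.$$
The second statement follows from Lemma \ref{lem:surgery}.
\end{proof}

\subsection{Homologous lines}

\begin{definition}
We say that $X$ and $X'$ are \emph{related by homologous lines} if there are a simply connected $Y$ and homologous lines $S,S'\subset Y$ with $Y/S\cong X$ and $Y/S'\cong X'$.
\end{definition}

\begin{lemma}\label{lem:lines}
Let $S,S'\subset Y$ be homologous spheres of square zero such that $Z=Y/S$ and $Z'=Y/S'$ are simply connected. Then $Z[2]$ and $Z'[2]$ are related by homologous lines.
\end{lemma}

\begin{proof}
Choose $s\in H_2(Y)$ with $s\cdot[S]=1$, and pass to $Y[1]$. After adding the exceptional class if necessary, $s^2$ is odd. After adding a multiple of $[S]$, we have $s^2=1$. Apply Lemma \ref{lem:wall}(b) to this class, once with $S$ and once with $S'$.
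\end{proof}

A $1$-equivalence gives two lines in the same manifold, but they need not be homologous. To correct this in the definite case, we use two standard facts from Seiberg--Witten theory \cite{KM,LL}.

Let $Y$ be closed and simply connected with $b^+=1$, and fix a forward component of its positive cone. A characteristic class $c$ with $c^2=2\chi(Y)+3\sigma(Y)$ has two invariants $\SW^\pm(c)$. Here $\SW^\pm(c)$ is computed, with a small perturbation, from any metric whose forward self-dual harmonic form $\omega$ satisfies $\pm c\cdot\omega>0$.
\begin{enumerate}[(S1)]
\item Wall crossing: $|\SW^+(c)-\SW^-(c)|=1$.
\item Adjunction: let $u\neq0$ be a class in the closure of the forward cone that is represented by an embedded torus of square zero. If $\pm c\cdot u>0$, then $\SW^\pm(c)=0$.
\end{enumerate}
In (S2), one stretches the neck around the torus. The period point approaches the ray of $u$, and the equations have no solutions because $c\cdot u\ne0$. By adding a trivial handle, we can also apply (S2) to spheres of square zero.

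\begin{proposition}\label{prop:homologous}
If $X$ and $X'$ are closed, simply connected and $1$-equivalent, then $X[k]$ and $X'[k]$ are related by homologous lines for some $k$.
\end{proposition}

\begin{proof}
Choose $k\ge2$ with $Y=X[k]\#\CP\cong X'[k]\#\CP$, and put $Z=X[k-1]$ and $Z'=X'[k-1]$. These have odd intersection forms of equal rank and signature, and $b^->0$. Since they are not spin,
$$Y\cong Z\#(S^2\times S^2)\cong Z'\#(S^2\times S^2).$$
Call $f\in H_2(Y)$ a \emph{$Z$-class} if it is represented by a sphere $S$ of square zero with $Y/S\cong Z$. Define $Z'$-classes in the same way. By Lemma \ref{lem:lines}, it suffices to find a $Z$-class that is also a $Z'$-class.

Suppose first that $Z$ is indefinite. Then $Z$ and $Z'$ have isomorphic forms, so some automorphism of the form of $Y$ takes a $Z$-class to a $Z'$-class. Wall \cite{Wall1} showed that, for indefinite $Z$, every automorphism of the form of $Z\#(S^2\times S^2)$ is induced by a diffeomorphism. This settles the indefinite case.

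Now suppose that $Z$ and $Z'$ are negative definite of rank $N$. By Donaldson's theorem \cite{Don}, their forms are diagonal. Fix a $Z'$-class $g$. Choose a $Z$-class $f$ for which $b=|f\cdot g|$ is minimal, and change its sign so that $f\cdot g=b$. If $b=0$, then $f$ and $g$ are orthogonal primitive isotropic vectors in a lattice with $b^+=1$. Hence $g=\pm f$, and we are done. We assume that $b>0$ and derive a contradiction.

Since $f^\perp/f\cong H_2(Z)$ is odd, there is a class $s$ with $s\cdot f=1$ and $s^2=0$. Write $H_2(Y)=\ZZ f\oplus\ZZ s\oplus\ZZ^N$, where the form on $\ZZ^N$ is minus the Euclidean one. As $g^2=0$, there is a vector $v\in\mathbb{Q}^N$ with
$$g=b\left(\tfrac12|v|^2f+s+v\right).$$
For $x\in\ZZ^N$ with $|x|^2$ even, put $s_x=\frac12|x|^2f+s+x$. Then $s_x^2=0$ and $s_x\cdot f=1$, so $s_x$ is a $Z$-class by Lemma \ref{lem:wall}(a). We have $g\cdot s_x=\frac b2|v-x|^2$. By the minimality of $b$,
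\begin{equation}\label{eq:far}
|v-x|^2\ge2\qquad\text{for all $x\in\ZZ^N$ with $|x|^2$ even.}
\end{equation}

Write $v_i=z_i+\varepsilon_id_i$, with $z_i\in\ZZ$, $\varepsilon_i=\pm1$ and $0\le d_i\le\frac12$. Let $\rho=d_j$ be the largest of the $d_i$, and let $e_j$ be the $j$-th basis vector. The squared distances from $v$ to $z$ and to $z+\varepsilon_je_j$ are $|d|^2$ and $|d|^2+1-2\rho\ge|d|^2$. One of these two lattice vectors has even square. So \eqref{eq:far} gives $|d|^2\ge1+2\rho$. In particular $\rho>0$, and
$$\sum_id_i(1-d_i)\ \ge\ \frac{1-\rho}{\rho}\,|d|^2\ \ge\ \frac1\rho+1-2\rho\ \ge\ 2.$$
The vector $w=2z+\varepsilon$ has odd entries, and it satisfies
$$\left|v-\tfrac12w\right|^2=\sum_i\left(\tfrac12-d_i\right)^2\le\frac N4-2.$$
Consider the class
$$c=\left(2+\frac{|w|^2-N}{4}\right)f+2s+w.$$
Since $8$ divides $|w|^2-N$, this class is characteristic. Direct computation gives
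$$c^2=8-N=2\chi(Y)+3\sigma(Y),\qquad c\cdot f=2,\qquad c\cdot g=b\left(2-\frac N4+\left|v-\tfrac12w\right|^2\right)\le0.$$

If $c\cdot g=0$, then $c$ descends to a characteristic vector of square $8-N$ in $g^\perp/g\cong H_2(Z')$. This is impossible, because characteristic vectors in the negative diagonal lattice have square at most $-N$. Hence $c\cdot g<0<c\cdot f$. As $f\cdot g>0$, we can choose the forward cone so that its closure contains both $f$ and $g$. Then (S2) gives $\SW^+(c)=\SW^-(c)=0$, contradicting (S1).
\end{proof}

\begin{remark}
When $Z$ is standard, $Y$ is a rational surface, and the classes of spheres of square zero were determined by Li and Li \cite{LiLi}. They also combine a reduction of the class with Seiberg--Witten theory. The argument above does not need any exceptional spheres in $Z$.
\end{remark}

\section{Two-bridge RBG links}\label{sec:links}

Let $\beta=\Delta\times D^2$, where both factors are the unit disk in $\mathbb{C}$, and let $B=\partial\Delta\times\{0\}\subset\partial\beta=S^3$. Fix $m\ge0$ and real numbers $-1<p_0<\dots<p_{2m}<1$. The circles $\mu_j=\{p_j\}\times\partial D^2$ are parallel meridians of $B$. Orient them so that $lk(B,\mu_j)=(-1)^j$.

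For $1\le j\le 2m$, let $a_j$ be the arc $[p_{j-1},p_j]\times\{(-1)^j\}$. Let $b_j$ be a thin band around $a_j$ in the annulus $[p_{j-1},p_j]\times\partial D^2$. It joins $\mu_{j-1}$ to $\mu_j$ and respects their orientations.

\begin{definition}\label{def:Lambda}
For $t\in\ZZ$, put $t$ full twists in each band $b_j$, and let $G$ be the band sum of $\mu_0,\dots,\mu_{2m}$ along the twisted bands. We set $\Lambda_{m,t}=B\cup G$.
\end{definition}

The components have linking number $1$. As an unoriented link, the mirror of $\Lambda_{m,t}$ is $\Lambda_{m,-t}$. The knot $G$ bounds a disk $\Delta_G\subset\beta$, formed from the disks $\{p_j\}\times D^2$ and the twisted bands by pushing the interiors of the bands into $\beta$.

\begin{lemma}\label{lem:Lambda}
The link $\Lambda_{m,t}$ is a two-bridge link, and the disk $\Delta_G$ is boundary-parallel.
\end{lemma}

\begin{proof}
Draw $B$ in $\mathbb{R}^3$ as a long segment of the vertical axis, closed up by a large arc. Draw $\mu_j$ as the horizontal unit circle at height $j$, so that the bands run vertically. For $0<j<2m$, the two arcs of $\mu_j$ that remain in $G$ each join an edge of the band below to an edge of the band above. We can tilt them so that the height is monotone along them. Then each of $B$ and $G$ has one maximum and one minimum, and the link has two bridges.

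For the second claim, let $\ell_j\subset\Delta$ be the segment from $p_j$ to $\partial\Delta$ in the positive imaginary direction. The disjoint $3$-balls $\ell_j\times D^2$ show that the disks $\{p_j\}\times D^2$ are parallel to disjoint disks in $\partial\beta$. These disks miss the interiors of the bands. Together with the bands, they form an embedded disk in $\partial\beta$ that is parallel to $\Delta_G$.
\end{proof}

\subsection{Enclosing two lines}
In the next proposition, both components of $\Lambda_{m,t}$ have framing $-1$. Thus $S_B$ and $S_G$ are lines in $-X(\Lambda_{m,t})$.

\begin{proposition}\label{prop:engulf}
Let $Y$ be simply connected, possibly with boundary, and let $S,S'\subset Y$ be homologous lines. For some $k,m,t$, there is an embedding $-X(\Lambda_{m,t})\subset\interior Y[k]$ such that
$$Y[k]/S_B\cong(Y/S)[k]\qquad\text{and}\qquad Y[k]/S_G\cong(Y/S')[k].$$
\end{proposition}

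\begin{proof}
We will change $S'$ only by isotopies, and we will blow up only points away from $S\cup S'$. So it is enough to arrange that $S=S_B$ and $S'=S_G$. We start with the two spheres transverse.

\emph{Step 1: the complement.} Let $\pi=\pi_1(Y\setminus(S\cup S'))$, and let $\mu,\mu'\in\pi$ be meridians of $S,S'$. The complement of a line in $Y$ is simply connected, because the boundary of its tubular neighborhood is $S^3$. Hence each of $\mu$ and $\mu'$ normally generates $\pi$. As $\pi$ is finitely generated, it is generated by finitely many conjugates $x_i\mu'x_i^{-1}$.

A finger move of $S'$ through $S$, along an arc that corresponds to $x\in\pi$, changes $\pi$ by adding the relation $[\mu,x\mu'x^{-1}]=1$ \cite{Cas}. Such a move is an isotopy of $S'$. We make one for each $x_i$. Now $\mu$ is a central normal generator, so $\pi$ is cyclic. It follows that $\mu'$ generates $\pi$.

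\emph{Step 2: a ball around the intersections.} Since $S\cdot S'=1$, the spheres meet in $m+1$ positive and $m$ negative points, for some $m$. Choose a disk $\Delta\subset S$ with all of these points in its interior. Identify $\Delta$ with the unit disk so that the points become $p_0,\dots,p_{2m}$, with alternating signs. Let $\beta=\Delta\times D^2$ be the part of $\nu S$ over $\Delta$. We may assume that $S'\cap\nu S$ is the union of the disks $\{p_j\}\times D^2$.

The surface $P=S'\setminus\interior\beta$ is connected and planar, with boundary $\mu_0\cup\dots\cup\mu_{2m}$. Choose disjoint properly embedded arcs $g_1,\dots,g_{2m}\subset P$ with $\partial g_j=\partial a_j$. They join the boundary circles in a chain, so cutting $P$ along them leaves a disk.

\emph{Step 3: embedded disks.} Take $\nu S'$ thin, and let $\Omega$ be the closure of $Y\setminus(\nu S\cup\nu S')$. Then $\pi_1(\Omega)=\pi$. Form a circle $c_j\subset\partial\Omega$ from the part of $a_j$ outside $\nu S'$ and a lift of $g_j$ to the normal circle bundle of $S'$. Changing the lift rel endpoints changes $c_j$ by any desired power of $\mu'$. By Step 1, we can choose the lift so that $c_j$ is null-homotopic in $\Omega$.

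The disjoint circles $c_j$ therefore bound generically immersed disks in $\Omega$. After reversing the local orientation of one sheet if necessary, each double point is modeled on the coordinate axes in $\mathbb{C}^2$. So a blow-up separates the two sheets, whatever the sign of the point. Blow up all double points, including the intersections between different disks. The proper transforms are disjoint embedded disks. Extend them radially across $\nu S'$ to obtain disjoint embedded disks $\delta_j$ with $\partial\delta_j=a_j\cup g_j$. Their interiors miss $\beta\cup S\cup S'$.

There is a nonvanishing normal vector field to $\delta_j$ along $\partial\delta_j$ that is tangent to $S'$ along $g_j$ and tangent to $b_j$ along $a_j$. The two parts match at both endpoints, because $b_j$ respects the orientation of $\partial P$. Let $e_j\in\ZZ$ be the normal Euler number of $\delta_j$ relative to this field. Blowing up an interior point of $\delta_j$ and taking the proper transform lowers $e_j$ by one. So we may assume that all of the $e_j$ are equal.

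\emph{Step 4: moving the arcs into the ball.} Isotope $S'$ in a neighborhood of $\delta_j$, pushing $g_j$ across $\delta_j$ until it lies just inside $\beta$. This carries a thin band of $S'$ around $g_j$ to a band just below $a_j$. The width direction of the moving band gives a nonvanishing normal field on $\delta_j$. Along $a_j$, the normal bundle of $\delta_j$ is the normal bundle of $a_j$ in $\partial\beta$. Therefore the new band differs from $b_j$ by $\pm e_j$ full twists. The sign is the same for all $j$, since neither the Euler number nor the handedness of a twist depends on an orientation of $\delta_j$.

After these isotopies, $(S\cup S')\cap\partial\beta=\Lambda_{m,-t}$ for some $t$, with $S\cap\beta=\Delta\times\{0\}$ and $S'\cap\beta=\Delta_G$. Both disks are boundary-parallel, the second by Lemma \ref{lem:Lambda}. The parts of $S$ and $S'$ outside $\beta$ are two disjoint disks, by Step 2. Hence the union of $\beta$ and neighborhoods of these two disks is the trace of $\Lambda_{m,-t}$, with framings $S^2=(S')^2=1$. This trace is $-X(\Lambda_{m,t})$, and in it we have $S=S_B$ and $S'=S_G$.
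\end{proof}

\subsection{Adding the red component}
We build the $2$-handle on $R$ out of exceptional spheres.

\begin{proposition}\label{prop:red}
Let $X$ and $X'$, possibly with boundary, be related by homologous lines. There exist $k,m,t$ such that $X'[k+n]$ is an $L$-surgery on $X[k+n]$, for every $n\ge0$ and every two-bridge RBG link $L$ of slope $n$ with $B\cup G=\Lambda_{m,t}$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:engulf}, there are an integer $k\ge1$ and a manifold $Y\supset-X(\Lambda_{m,t})$ with $Y/S_G\cong X[k-1]$ and $Y/S_B\cong X'[k-1]$. Let $\beta$ be the $0$-handle, and view $L$ as a link in $\partial\beta$. Until the last paragraph of the proof, we measure framings with the orientation of $Y$.

Blow up one interior point of the core of each of the two $2$-handles. The proper transforms of the cores are disjoint disks $C_B,C_G\subset Y[2]\setminus\interior\beta$. They are bounded by $B$ and $G$, and both induce the framing $0$.

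The first exceptional sphere meets $C_B$ once. Slide this intersection point along an arc in $C_B$ to $\partial\beta$. In this way, the exceptional sphere becomes the union of a small meridian disk of $B$ in $\partial\beta$ and a disk outside $\beta$ that misses $C_B\cup C_G$. Do the same for $G$ with the second exceptional sphere.

By Definition \ref{def:twobridge}, $R$ bounds a disk in $\partial\beta$ that meets each of $B$ and $G$ once. We can shrink this disk to the union of the two small meridian disks and a band disjoint from $B\cup G$. Join the two outer disks along this band, pushed slightly out of $\beta$. The result is a disk $C_R$ outside $\beta$, bounded by $R$ and disjoint from $C_B\cup C_G$. Its union with the disk in $\partial\beta$ represents the sum or the difference of the two exceptional classes. So $C_R$ induces the framing $-2$. After we blow up $n$ interior points of $C_R$, it induces the framing $-(n+2)$.

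The union of $\beta$ and neighborhoods of $C_R$, $C_B$ and $C_G$ is a copy of $-X(L)$ in $Y[n+2]$. Its green sphere $\widetilde S_G$ is the proper transform of the line $S_G$ in $Y\cong X[k-1]\#\CP$. Exactly one of the $n+2$ blown-up points lies on this line. That blow-up turns the line into a fiber of $\CP\#\CPb$, and surgery on the fiber removes this summand. The other $n+1$ blow-ups remain, so $Y[n+2]/\widetilde S_G\cong X[k+n]$. In the same way, $Y[n+2]/\widetilde S_B\cong X'[k+n]$. The result follows from Lemma \ref{lem:surgery}.
\end{proof}

Links $L$ as in the proposition exist for all $m,t,n$. Take $R$ to be the boundary of two meridian disks joined by a band. A half twist in the band changes the sign of the product of the three linking numbers, so we can make this product $+1$.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:twobridge}]
Theorem \ref{thm:twobridge} follows from Propositions \ref{prop:homologous} and \ref{prop:red}. It shows that (a) implies (b) in Theorem \ref{thm:main}. The converse follows from Corollary \ref{cor:easy}.
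\end{proof}

\begin{example}
Let $X$ be a simply connected elliptic surface or a complete intersection surface. Then $X\#\CP$ is a connected sum of copies of $\CP$ and $\CPb$ \cite{Moi,MM}. So $X$ is $1$-equivalent to $X_0=(\#^{b^+(X)}\CP)\#(\#^{b^-(X)}\CPb)$. By Theorem \ref{thm:twobridge}, for each $n\ge0$ some blow-up of $X$ is an $L$-surgery on a blow-up of $X_0$, where $L$ is a two-bridge RBG link of slope $n$.
\end{example}

\begin{example}
Let $X$ and $X'$ be any homeomorphic closed simply connected manifolds that stay distinct under all blow-ups. By Wall's stabilization theorem \cite{Wall2}, there is a largest $j\ge0$ such that $X\#(\#^j\CP)$ and $X'\#(\#^j\CP)$ stay distinct under all blow-ups. These two manifolds are $1$-equivalent. So they have blow-ups that form an exotic pair related by an $L$-surgery.
\end{example}

\begin{remark}\label{rem:weak}
The components of a two-bridge link can be exchanged by an isotopy. Hence, if we swap the labels $B$ and $G$ in Proposition \ref{prop:red}, we obtain another link to which the proposition applies. It follows that $K_B$ and $K_G$ are both $n$-slice in $X[k+n]$ and in $X'[k+n]$. When the two manifolds are distinct, our surgeries are therefore \emph{weakly exotic}, in the terminology of \cite{Nak2}.
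\end{remark}

\section{Definite exotica}\label{sec:exotica}

Let $V$ be a solid torus with $S^1\times V\subset\interior X$, and let $V'$ be obtained by integral Dehn surgery on the core of $V$. Equivalently, the meridians $\mu$ of $V$ and $\mu'$ of $V'$ intersect once in $\partial V=\partial V'$. Replacing $S^1\times V$ by $S^1\times V'$ is called an \emph{integral torus surgery}. The first part of the next lemma is the round handle argument of Baykur and Sunukjian \cite{BS}.

\begin{lemma}\label{lem:round}
Let $X'$ be obtained from $X$ by an integral torus surgery. There is a manifold $Y$ with spheres $S,S'$ of square zero such that $Y/S\cong X$ and $Y/S'\cong X'$. If $\mu'=\mu\pm\lambda$ and the torus $S^1\times\lambda$ is null-homologous in $X\setminus\interior(S^1\times V)$, then $S$ and $S'$ can be oriented to be homologous.
\end{lemma}

\begin{proof}
The trace of the Dehn surgery is a cobordism rel boundary from $V$ to $V'$, with a single $2$-handle. Multiply it by $S^1$, and extend by a product over the rest of $X$. We obtain a cobordism from $X$ to $X'$ with one $2$-handle and one $3$-handle. The $2$-handle is attached along a copy of the core of $V$, and the dual of the $3$-handle is attached along a copy of the core of $V'$. Let $Y$ be the middle level, let $S$ be the belt sphere of the $2$-handle, and let $S'$ be the attaching sphere of the $3$-handle.

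The product of $S^1$ with a meridian disk of $V$ meets the attaching circle of the $2$-handle transversely once. So, up to sign, $S$ is homologous in $Y$ to $S^1\times\mu$. Likewise, $S'$ is homologous to $S^1\times\mu'$. These two classes differ by $\pm[S^1\times\lambda]$.
\end{proof}

\subsection{Fundamental group of order two}

\begin{restate}{thm:Z2}
There are closed negative definite $4$-manifolds $W$ and $W'$ with fundamental group $\ZZ/2$ that have the following property. For every $n\ge0$, the manifold $W'[n]$ is an $L$-surgery on $W[n]$ for a two-bridge RBG link $L$ of slope $n$, and it is homeomorphic but not diffeomorphic to $W[n]$.
\end{restate}

\begin{proof}
As in \cite{SS}, we start from a free involution on the rational elliptic surface $E(1)$. The involution $\iota(z,w)=(-1/\bar z,\bar w)$ of $\mathbb{CP}^1\times\mathbb{CP}^1$ is free, antiholomorphic and orientation-preserving. Let $C$ be a cuspidal curve of bidegree $(2,2)$. As $h$ ranges over $PGL_2(\mathbb{C})^2$, the automorphisms $h^{-1}\iota h\iota$ fill a totally real submanifold of half the real dimension near the identity. They are therefore Zariski dense. So, after replacing $C$ by some $h(C)$, we may assume that $C$ and $\iota(C)$ meet transversely in eight smooth points.

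Blow up these eight points. We obtain $E(1)$, with a free involution that exchanges two cuspidal fibers. The quotient $Z$ has $\pi_1=\ZZ/2$, $\chi=6$ and $\sigma=-4$, so it is negative definite. It contains a cusp neighborhood $N$, which is simply connected.

Let $T\subset\interior N$ be a regular fiber. For a knot $K$ with exterior $M_K$, form the knot surgery
$$N_K=(N\setminus\nu T)\cup(S^1\times M_K)$$
of \cite{FS}. The longitude of $K$ is glued to the meridian of $T$. The circle factor and the meridian of $K$ are glued to curves on a parallel fiber. For the unknot $U$ we have $N_U=N$. From now on, $K$ is a trefoil. Let $Z'$ be the result of replacing $N$ by $N_K$ in $Z$.

The manifold $N_K$ is simply connected. Indeed, the vanishing cycles kill the curves on the parallel fiber, and hence all of $\pi_1(S^1\times M_K)$. This kills the meridian of $T$, which normally generates $\pi_1(N\setminus\nu T)$.

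The exterior $M_K$ is obtained from $M_U$ by $\pm1$-surgery on a crossing circle. This circle has linking number zero with $U$, so its longitude $\lambda$ is null-homologous in its complement in $M_U$. Thus both parts of Lemma \ref{lem:round} apply to $N$ and $N_K$. By Lemma \ref{lem:lines} and Proposition \ref{prop:red}, there is a $k$ such that, for every $n\ge0$, the manifold $N_K[k+n]$ is an $L$-surgery on $N[k+n]$, rel boundary, for a two-bridge RBG link $L$ of slope $n$. Set $W=Z[k]$ and $W'=Z'[k]$. Then $W'[n]$ is an $L$-surgery on $W[n]$.

The manifolds $Z$ and $Z'$ have the same fundamental group, Euler characteristic and signature. Their forms are diagonal by \cite{Don}. Their universal covers have signature $-8$, so they are not spin. Closed oriented smooth $4$-manifolds with fundamental group $\ZZ/2$ and non-spin universal cover are determined up to homeomorphism by their intersection forms \cite{HK}. Hence $W[n]$ and $W'[n]$ are homeomorphic.

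To distinguish them, we pass to the universal covers. The cover of $W[n]$ is a rational surface, so it has a metric of positive scalar curvature. By (S1), all of its invariants $\SW^\pm(c)$ lie in $\{0,\pm1\}$.

The cover of $Z'$ is obtained from $E(1)$ by trefoil knot surgeries on two fibers. Put $\tau=\exp(2[T])$. In one chamber, the generating series of the invariants of $E(1)$ for classes orthogonal to $T$ is $\pm(\tau^{1/2}+\tau^{3/2}+\cdots)$. By the knot surgery formula for $b^+=1$ \cite[Section 5]{FS}, each surgery multiplies this series by the Alexander polynomial $\tau-1+\tau^{-1}$. Up to sign, the resulting series has coefficients $1,-1,2,0,1,1,\dots$. So some invariant of the cover of $Z'$ equals $\pm2$. By the blow-up formula, the same is true for the cover of $W'[n]$. Hence $W[n]\not\cong W'[n]$.
\end{proof}

\subsection{Homotopy spheres}

\begin{restate}{thm:sphere}
Let $\Sigma$ be a homotopy $4$-sphere obtained from $S^4$ by a sequence of integral torus surgeries in which every intermediate manifold is simply connected. There exists $k$ such that, for every $n\ge0$, the manifold $\Sigma[k+n]$ is an $L$-surgery on $\#^{k+n}\CPb$ for a two-bridge RBG link $L$ of slope $n$. If the rational Khovanov skein lasagna module of $\Sigma$ is not one-dimensional, then $\Sigma[k+n]$ is an exotic $\#^{k+n}\CPb$.
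\end{restate}

\begin{proof}
By Lemma \ref{lem:round} and Corollary \ref{cor:easy}, consecutive manifolds in the sequence are $1$-equivalent. This relation is transitive, so $\Sigma$ is $1$-equivalent to $S^4$. The first statement follows from Theorem \ref{thm:twobridge}.

By Freedman's theorem, $\Sigma[j]$ is homeomorphic to $\#^j\CPb$ for every $j$. Ren and Willis \cite[Proposition 6.17]{RW} proved that if the two are diffeomorphic, then the rational skein lasagna module of $\Sigma$ is one-dimensional. This gives the second statement.
\end{proof}

\begin{example}\label{eg:null}
Let $T\subset S^4$ be a torus with $\nu T=S^1\times V$. Suppose that a longitude $\lambda$ of $V$ is null-homotopic in $S^4\setminus T$. Let $\Sigma_j$ be the result of the torus surgery with new meridian $\mu+j\lambda$, which we call a surgery in a $\pi_1$-null direction. Since $\mu$ normally generates $\pi_1(S^4\setminus T)$, every $\Sigma_j$ is a homotopy sphere. Consecutive meridians intersect once, so $\Sigma_{j+1}$ and $\Sigma_j$ differ by an integral torus surgery. Thus the first part of Theorem \ref{thm:sphere} applies to every $\Sigma_j$.
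\end{example}

\begin{remark}\label{rem:announced}
We know the spheres announced by OpenAI only through the accounts in \cite{AP,FT}. According to \cite[Section 2]{AP}, the announcement asserts that their skein lasagna modules are infinite-dimensional. According to \cite{FT}, they can be obtained from $S^4$ by surgery on one torus in a $\pi_1$-null direction, which we understand in the sense of Example \ref{eg:null}. If both statements hold, then Theorem \ref{thm:sphere} gives an exotic $\#^k\CPb$ from a two-bridge RBG link of any prescribed slope $n\ge0$.

The second statement is incompatible with \cite[Corollary 1.2]{AP}, which implies that no blow-up of $\CP\#(-\Sigma)$ is standard for these spheres. The proof of that corollary passes from a symplectic form on a blow-up of a manifold to one on the manifold itself. We have not been able to justify this step, and we do not use the corollary.

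The first statement alone gives a dichotomy. Let $\Sigma$ be any homotopy sphere whose skein lasagna module is not one-dimensional. If $\Sigma$ is $1$-equivalent to $S^4$, then Theorem \ref{thm:twobridge} and \cite{RW} show that two-bridge RBG links of every slope $n\ge0$ produce exotic copies of some $\#^k\CPb$. If it is not, then $\Sigma[k]\#\CP$ is exotic for every $k$, and so is $\Sigma\#(S^2\times S^2)$.
\end{remark}

\end{document}
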